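\documentclass[aps,prd,nofootinbib,onecolumn,11pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{{\rm i}}
\newcommand{\diag}{{\rm diag}}

\begin{document}

\title{All viable lepton mixing patterns with simple rotation angles\\
and their origin in finite flavor symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all lepton mixing matrices that are products of three
rotations by angles $\pi/n$ and agree with present data, with no bound
on $n$ and for any CP phase $\varphi$. There are nine such patterns,
and exactly four have angles expressible in square roots. These four
require $0.20<|\cos\varphi|<0.48$. We derive them from residual
symmetries of $\Sigma(168)$ times two dihedral groups in a seesaw
framework, where finiteness of the group also quantizes the phase and
gives $|\cos\varphi|=1/\sqrt8$. One of them has
$\sin^2\theta_{12}=0.3029$, $\sin^2\theta_{23}=0.4890$,
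$\sin^2\theta_{13}=0.02161$ and $\delta=\pm104.5^\circ$, independently
of all couplings. By contrast, JUNO has excluded the last patterns in
the Fonseca--Grimus classification of finite residual symmetries of the
light mass matrices. Finally, we show that with three more singlet
neutrinos every mixing matrix whose rotation angles and phase are
rational multiples of $\pi$ follows from a finite group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Two of the three lepton mixing angles are now known to about one
percent. We write the mixing matrix $V$ in the standard way in terms of
$\theta_{12}$, $\theta_{23}$, $\theta_{13}$ and the Dirac phase
$\delta$, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$.
JUNO finds $s_{12}^2=0.3036\pm0.0064$~\cite{JUNO}. The $3\sigma$ ranges
of NuFIT~7.0~\cite{NuFIT}, joined over both mass orderings and both
treatments of atmospheric data, are
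\begin{equation}\label{eq:data}
0.2871\le s_{12}^2\le0.3212\,,\qquad
0.441\le s_{23}^2\le0.587\,,\qquad
0.02065\le s_{13}^2\le0.02405\,.
\end{equation}
For normal ordering and with the atmospheric $\chi^2$ tables, the best
fit is $s_{12}^2=0.3038^{+0.0054}_{-0.0056}$,
$s_{23}^2=0.480^{+0.025}_{-0.015}$,
$s_{13}^2=0.02237^{+0.00052}_{-0.00060}$ and
$\delta=(211^{+27}_{-39})^\circ$. We call a mixing matrix viable if it
obeys Eq.~\eqref{eq:data}.

It is an old hope that $V$ is a constant matrix dictated by a symmetry.
Rodejohann, Zhang and Zhou~\cite{RZZ} scanned the products of three
rotations by angles $\pi/n$, with $n\le12$ and with sines and cosines
expressible in square roots. With the data of 2011 they obtained 20
patterns without CP violation, 15 with a maximal phase and 66 with a
free phase. They suggested dihedral symmetries as a possible origin, but
left the derivation open.

Later work made such a derivation look unlikely. In the usual
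approach~\cite{Lam,Toorop,Holthausen}, the symmetries of the charged
lepton and light neutrino mass matrices generate a finite group. Fonseca
and Grimus~\cite{FG} proved that, for Majorana neutrinos, the
three-flavor patterns completely fixed in this way are 17 sporadic ones,
all excluded, and one infinite series. The members of the series that
fitted the older data have $s_{12}^2=1/(3c_{13}^2)\approx0.341$, which is
more than $5\sigma$ above the JUNO value. Recent studies therefore
consider patterns with free parameters~\cite{Dutta}. There are also
individual flavon models that fix all the angles. The closest to our
work is that of Krishnan~\cite{Krishnan}, who couples several flavons
whose alignments are defined by residual symmetries, and who also
proposed auxiliary factor groups for this purpose. It gives
$s_{13}=\sin(\pi/12)/\sqrt3$ and $s_{12}^2=0.318$, which is $2.3\sigma$
above JUNO (see also Ref.~\cite{Barger}).

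Here we complete the search of Ref.~\cite{RZZ} and supply the missing
symmetries. (i) We solve the search analytically for all integers $n$.
(ii) We derive all the surviving square-root patterns from a finite
group, and show that the construction quantizes the CP phase. (iii) We
show that every pattern with rational angles and phase, including all
35 cases with fixed phase in Ref.~\cite{RZZ}, follows from a finite
group with a fermion content that does not depend on the pattern.

The idea behind (ii) and (iii) is to impose residual symmetries on the
Yukawa and heavy mass matrices of a seesaw, and to take those of the
Yukawa matrices non-Abelian. Several ingredients are known. Dihedral
groups with different residual subgroups in different sectors produce a
single rational angle~\cite{GL,BHL,GR,HEX}. A structure can be passed
from heavy singlets to the light neutrinos by
screening~\cite{LSS,LS}. In Ref.~\cite{LS} the link between the sectors
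preserves an Abelian group, which is embedded in one finite group
together with the singlet symmetry. Bi-triplet fields that break a
product group to a diagonal subgroup appear, for instance, in
Ref.~\cite{VKZ}. We join \emph{different} finite groups along common
non-Abelian subgroups, so that each supplies its own factor of $V$.

Section~\ref{sec:params} sets up the parameterizations, and
Sec.~\ref{sec:patterns} gives the complete list of viable patterns. The
symmetries are constructed in Sec.~\ref{sec:sym}. We comment on
corrections in Sec.~\ref{sec:RGE} and summarize in
Sec.~\ref{sec:summary}.

\section{Parameterizations of the mixing matrix}
\label{sec:params}

Let $R_{ij}(\vartheta)$ be the rotation in the $ij$ plane whose $ij$
entry is $+\sin\vartheta$. In $R_{ij}(\vartheta,\varphi)$ the remaining
diagonal entry is $e^{-\ii\varphi}$ instead of $1$. The nine
parameterizations of Ref.~\cite{FX} are shown in Table~\ref{tab:par},
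with $s_k=\sin\vartheta_k$ and $c_k=\cos\vartheta_k$, together with the
matrix elements that we shall need. As in Ref.~\cite{RZZ},
$P_j(n_1,n_2,n_3)$ is the pattern with $\vartheta_k=\pi/n_k$, but now the
$n_k$ are arbitrary positive integers. Phases of rows and columns,
including the Majorana phases, are disregarded.

\begin{table}[h]
\renewcommand\arraystretch{1.25}
\footnotesize
\begin{tabular}{|c|l|l|}
\hline
 & \multicolumn{1}{c|}{$V$} & \multicolumn{1}{c|}{Elements}\\
\hline
$P_1$ & $R_{12}(\vartheta_1)R_{23}(\vartheta_2,\varphi)R_{12}(-\vartheta_3)$
 & $V_{\tau3}=c_2$,\ \ $V_{e3}=s_1s_2$,\ \
   $V_{e2}=s_1c_2c_3-c_1s_3e^{-\ii\varphi}$\\
$P_2$ & $R_{23}(\vartheta_1)R_{12}(\vartheta_2,\varphi)R_{23}(-\vartheta_3)$
 & $V_{e1}=c_2$\\
$P_3$ & $R_{23}(\vartheta_1)R_{13}(\vartheta_2,\varphi)R_{12}(\vartheta_3)$
 & $V_{e1}=c_2c_3$,\ \ $V_{e2}=c_2s_3$\\
$P_4$ & $R_{12}(\vartheta_1)R_{13}(\vartheta_2,\varphi)R_{23}(-\vartheta_3)$
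 & $V_{e1}=c_1c_2$,\ \ $V_{\tau3}=c_2c_3$,\ \
   $V_{e3}=c_1s_2c_3-s_1s_3e^{-\ii\varphi}$\\
$P_5$ & $R_{13}(\vartheta_1)R_{12}(\vartheta_2,\varphi)R_{13}(-\vartheta_3)$
 & $V_{\mu2}=c_2$,\ \ $V_{e2}=c_1s_2$\\
$P_6$ & $R_{12}(\vartheta_1)R_{23}(\vartheta_2,\varphi)R_{13}(\vartheta_3)$
 & $V_{\tau2}=-s_2$,\ \ $V_{e2}=s_1c_2$\\
$P_7$ & $R_{23}(\vartheta_1)R_{12}(\vartheta_2,\varphi)R_{13}(-\vartheta_3)$
 & $V_{e2}=s_2$\\
$P_8$ & $R_{13}(\vartheta_1)R_{12}(\vartheta_2,\varphi)R_{23}(\vartheta_3)$
 & $V_{e1}=c_1c_2$,\ \ $V_{\mu3}=c_2s_3$,\ \
   $V_{e3}=c_1s_2s_3+s_1c_3e^{-\ii\varphi}$\\
$P_9$ & $R_{13}(\vartheta_1)R_{23}(\vartheta_2,\varphi)R_{12}(-\vartheta_3)$
 & $V_{\mu3}=s_2$,\ \ $V_{e3}=s_1c_2$,\ \
   $V_{e2}=-s_1s_2c_3-c_1s_3e^{-\ii\varphi}$\\
\hline
\end{tabular}
\caption{\label{tab:par}The nine parameterizations and some of their
matrix elements.}
\end{table}

Two relations among the parameterizations will be useful. First, a
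relabeling of the indices turns the first two factors of any $P_j$ into
$R_{12}(\pm\vartheta_1)R_{23}(\pm\vartheta_2,\varphi)$. The third factor
is then a rotation in the 12 or the 13 plane, and
$R_{13}(\vartheta)=R_{23}(\pi/2)R_{12}(-\vartheta)R_{23}(-\pi/2)$. Hence,
up to permutations and signs of rows and columns, every $P_j$ is a $P_1$
whose angles differ by signs and multiples of $\pi/2$. Second, exchanging
the $\mu$ and $\tau$ rows of $P_1(n_1,4,n_3)$ with phase $\varphi$ gives
$P_9(n_1,4,n_3)$ with phase $\varphi+\pi$.

\section{Viable mixing patterns for arbitrary integers}
\label{sec:patterns}

\emph{A pattern $P_j(n_1,n_2,n_3)$ is viable for some $\varphi$ if and
only if it is one of the nine in Table~\ref{tab:list}.}

\begin{table}[h]
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Pattern & allowed $\cos\varphi$ & $s_{12}^2$ & $s_{23}^2$ & $s_{13}^2$\\
\hline
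$P_1(15,4,5)$ & $[0.223,\,0.467]$   & any & 0.4890 & 0.02161\\
$P_9(15,4,5)$ & $[-0.467,\,-0.223]$ & any & 0.5110 & 0.02161\\
$P_1(15,4,6)$ & $[-0.473,\,-0.205]$ & any & 0.4890 & 0.02161\\
$P_9(15,4,6)$ & $[0.205,\,0.473]$   & any & 0.5110 & 0.02161\\
\hline
$P_1(15,4,7)$ & $[-1,\,-0.740]$ & up to 0.3169 & 0.4890 & 0.02161\\
$P_9(15,4,7)$ & $[0.740,\,1]$   & up to 0.3169 & 0.5110 & 0.02161\\
$P_4(7,8,4)$ & $[0.866,\,0.888]$ & $[0.290,\,0.293]$ & $[0.563,\,0.564]$ & any\\
$P_4(8,7,4)$ & $[0.844,\,0.866]$ & $[0.290,\,0.293]$ & $[0.584,\,0.586]$ & any\\
$P_4(8,7,5)$ & $[0.903,\,0.926]$ & $[0.290,\,0.293]$ & $[0.456,\,0.458]$ & any\\
\hline
\end{tabular}
\caption{\label{tab:list}All viable patterns. ``Any'' means that the
whole range in Eq.~\eqref{eq:data} is covered as $\varphi$ varies. The
first four are those expressible in square roots.}
\end{table}

To prove this, note that Eq.~\eqref{eq:data} implies
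\begin{align}\label{eq:mod}
&0.66247<|V_{e1}|^2<0.69818\,, && 0.2801<|V_{e2}|^2<0.3146\,, &&
|V_{e3}|<0.1551\,,\nonumber\\
&0.4303<|V_{\mu3}|^2<0.5749\,, && 0.4030<|V_{\tau3}|^2<0.5475\,, &&
0.21<|V_{\mu2}|^2,|V_{\tau2}|^2<0.52\,.
\end{align}
For the last bound we use
$|V_{\mu2}|=|c_{12}c_{23}-s_{12}s_{23}s_{13}e^{\ii\delta}|$ and its
analog for $V_{\tau2}$. In both, the first term lies between $0.529$ and
$0.647$ and the second has modulus below $0.068$. These intervals must
be compared with the values
\begin{equation}\label{eq:sines}
\begin{array}{c|cccccc}
n & 4 & 5 & 6 & 7 & 8 & 9\\
\sin^2(\pi/n) & 0.5 & 0.34549 & 0.25 & 0.18826 & 0.14645 & 0.11698\\
\hline
n & 10 & 11 & 12 & 14 & 15 & 16\\
\sin^2(\pi/n) & 0.09549 & 0.07937 & 0.06699 & 0.04952 & 0.04323 & 0.03806
\end{array}
\end{equation}
In particular, the only values that any $s_k^2$ or $c_k^2$ can take
between $0.19$ and $0.81$ are
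\begin{equation}\label{eq:Q}
0.25\,,\qquad0.34549\,,\qquad0.5\,,\qquad0.65451\,,\qquad0.75\,.
\end{equation}

{\it (1) $P_2$, $P_3$ and $P_7$} -- Here $|V_{e1}|^2=c_2^2$,
$s_{12}^2=s_3^2$ and $|V_{e2}|^2=s_2^2$, respectively. None of the three
allowed intervals contains a number from Eq.~\eqref{eq:Q}.

{\it (2) $P_5$ and $P_6$} -- Let $q=|V_{\mu2}|^2$ for $P_5$ and
$q=|V_{\tau2}|^2$ for $P_6$. Then $q$ is $0.25$, $0.34549$ or $0.5$. The
ratio $|V_{e2}|^2/(1-q)$ equals $c_1^2$ or $s_1^2$, and it lies in
$(0.373,0.420)$, $(0.427,0.481)$ or $(0.560,0.630)$, respectively. All
three intervals miss Eq.~\eqref{eq:Q}.

{\it (3) $P_1$ and $P_9$} -- The bound on $|V_{\tau3}|$ or $|V_{\mu3}|$
forces $n_2=4$. Then $s_1^2=2s_{13}^2\in[0.0413,0.0481]$, so $n_1=15$.
Since $c_1^2+s_{13}^2=c_{13}^2$, we may put $\cos\chi=c_1/c_{13}$ and
$\sin\chi=s_{13}/c_{13}$, where $\chi=8.548^\circ$. This gives
\begin{align}\label{eq:angles}
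s_{13}^2&=\frac12\sin^2\frac{\pi}{15}
=\frac{7-\sqrt5-\sqrt{30-6\sqrt5}}{32}\,,\qquad
s_{23}^2=\frac12\left(1\mp\sin^2\chi\right),\nonumber\\
s_{12}^2&=\frac12\left(1-\cos2\chi\cos2\vartheta_3
\mp\sin2\chi\sin2\vartheta_3\cos\varphi\right),
\end{align}
with the upper signs for $P_1$. For $n_3=1$ we get $\theta_{12}=\chi$,
and otherwise $|\theta_{12}-\vartheta_3|\le\chi$. As
$32.3^\circ<\theta_{12}<34.6^\circ$, we need
$23.7^\circ<\vartheta_3<43.2^\circ$, that is, $n_3=5$, $6$ or $7$. For
these values, in turn,
\begin{equation}\label{eq:s12}
s_{12}^2=0.35232\mp0.13979\cos\varphi\,,\quad
0.26105\mp0.12729\cos\varphi\,,\quad
0.20203\mp0.11491\cos\varphi\,.
\end{equation}
The first six rows of Table~\ref{tab:list} follow.

{\it (4) $P_4$ and $P_8$} -- We start from $|V_{e1}|^2=c_1^2c_2^2$.
Neither $n_1$ nor $n_2$ can be $1$, by the argument for $P_2$, and the
values $2,\dots,5$ make the product too small. If both are at least $8$,
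it exceeds $0.72$. If the smaller integer is $6$, the other squared
cosine lies in $(0.8832,0.9310)$, so the other integer is $10$ or $11$.
If it is $7$, the interval is $(0.816,0.861)$ and the other integer is
$8$. The bound on $|V_{\tau3}|$ for $P_4$, or on $|V_{\mu3}|$ for $P_8$,
now leaves the following values of $n_3$. The minimum of $|V_{e3}|$ over
$\varphi$ is given in brackets:
\begin{equation}
\begin{array}{c|cccccc}
(n_1,n_2) & (6,10) & (6,11) & (10,6) & (11,6) & (7,8) & (8,7)\\
\hline
P_4 & 4\,[0.164] & 4\,[0.181] & 5\,[0.203] & 5\,[0.223] & 4\,[0.063]
 & 4\,[0.013],\ 5\,[0.099]\\
P_8 & 4\,[0.164] & 4\,[0.181] & 3\,[0.257] & 3\,[0.275] & \text{none}
 & \text{none}
\end{array}
\end{equation}
Only the three entries in the last two columns allow $|V_{e3}|<0.1551$.
For them,
\begin{equation}
\cos\varphi=\frac{s_1^2s_3^2+c_1^2s_2^2c_3^2-s_{13}^2}{2s_1c_1s_2s_3c_3}\,,
\qquad s_{12}^2=1-\frac{c_1^2c_2^2}{c_{13}^2}\,,\qquad
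s_{23}^2=1-\frac{c_2^2c_3^2}{c_{13}^2}\,.
\end{equation}
Inserting the range of $s_{13}^2$ gives the last three rows of
Table~\ref{tab:list} and completes the proof.

Every viable pattern contains $n=7$ or $n=15$, so none of the 66 patterns
of Ref.~\cite{RZZ} survives. Only $P_9(15,4,7)$ is viable at $\varphi=0$,
and none is viable at $\varphi=\pi/2$. The regular 15-gon is
constructible and the heptagon is not. Hence exactly four patterns meet
the square-root criterion of Ref.~\cite{RZZ}, and all four need
\begin{equation}\label{eq:window}
0.20<|\cos\varphi|<0.48\,.
\end{equation}
The lower part of the table is sensitive to the confidence level. For
example, $P_4(6,9,4)$ fails only because it gives $s_{12}^2\ge0.3214$.

\section{Origin in finite flavor symmetries}
\label{sec:sym}

Our flavor groups are direct products of finite subgroups of $U(3)$. Each
set of three fermions transforms in the defining representation of one
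factor. The one assumption is that of the residual symmetry approach,
applied to the matrices that appear in the Lagrangian: each of them is
the most general matrix invariant under a specified subgroup.

\subsection{The groups}

For $u\in\mathbb C^3$, call $r_u=2uu^\dagger/(u^\dagger u)-1$ the
half-turn about $u$. We denote the standard basis by $e_1,e_2,e_3$.
The cube group $S_4$ consists of the signed permutation matrices of
determinant one, and is generated by the half-turns about $e_i\pm e_j$.
The dihedral group $D_n$, of order $2n$, is generated by $R_{12}(2\pi/n)$
and $\diag(1,-1,-1)$. We always take $n$ to be a multiple of four, so
that $D_4\subset D_n\cap S_4$. Let $K$ be the Klein group of diagonal
matrices in $D_4$. Then
\begin{equation}
K(\vartheta)\equiv R_{12}(-\vartheta)\,K\,R_{12}(\vartheta)\subset D_n
\qquad\text{if }n\vartheta/\pi\in\mathbb Z\,.
\end{equation}

Next let $b=(1+\ii\sqrt7)/2$, so that $b+\bar b=1$ and $b\bar b=2$. Let
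$\Sigma$ be generated by the half-turns about the vectors
\begin{equation}\label{eq:roots}
(2,0,0)\,,\qquad(0,\bar b,\bar b)\,,\qquad(b,1,1)\,,
\end{equation}
and about all those obtained from them by permutations and sign changes.
This is Klein's group $\Sigma(168)\cong PSL(2,7)$~\cite{Elkies}. We only
need its finiteness, which is quickly checked. All these vectors have
$u^\dagger u=4$. Their inner products lie in $2\mathbb Z[b]$, because
$b(b-1)=-2$, $b(b+1)=2b-2$ and $b+\bar b+1=2$. Thus
$r_uw=u\,(u^\dagger w)/2-w$ preserves the lattice that they span over
$\mathbb Z[b]$, and a unitary group preserving a lattice is finite.

The group $\Sigma$ contains a second cube group. Define
\begin{equation}\label{eq:B}
B=\frac1{\sqrt2}\begin{pmatrix}b&0&0\\0&1&1\\0&-1&1\end{pmatrix}
=R_{23}\!\left(\frac\pi4,-\gamma\right),\qquad
\cos\gamma=\frac1{\sqrt8}\,,\quad\sin\gamma=\sqrt{\frac78}\,.
\end{equation}
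The vectors $B(e_i\pm e_j)$ are proportional to $(b,\pm1,\mp1)$,
$(b,\pm1,\pm1)$, $e_2$ and $e_3$. These directions, like those of
$e_i\pm e_j$, all occur among the vectors \eqref{eq:roots}. Therefore
\begin{equation}\label{eq:twoS4}
S_4\subset\Sigma\qquad\text{and}\qquad BS_4B^\dagger\subset\Sigma\,.
\end{equation}

Now consider a term $\overline{\psi_1}X\psi_2$, where $\psi_1$ and
$\psi_2$ belong to different factors $G_1$ and $G_2$. If $F\subset G_2$
and $WFW^\dagger\subset G_1$ for a unitary $W$, we write
\begin{equation}
[W,F]=\{(WfW^\dagger,f):f\in F\}\subset G_1\times G_2\,.
\end{equation}
The matrix $X$ is invariant under $[W,F]$ exactly when $W^\dagger X$
commutes with $F$. The triplet is irreducible under $S_4$ and splits as
$\mathbf2\oplus\mathbf1'$ under $D_4$. By Schur's lemma,
\begin{equation}\label{eq:schur}
[W,S_4]:\ \ X=xW\,,\qquad\qquad[W,D_4]:\ \ X=W\,\diag(x,x,y)\,,
\end{equation}
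with arbitrary complex $x$ and $y$. Similarly, a Dirac or Majorana mass
matrix for fields of one dihedral factor is invariant under
$K(\vartheta)$ exactly when
\begin{equation}\label{eq:klein}
X=R_{12}(-\vartheta)\,\diag(x_1,x_2,x_3)\,R_{12}(\vartheta)\,.
\end{equation}

\subsection{The viable square-root patterns}
\label{sec:A}

Besides the lepton doublets $L$ and the singlets $e_R$, we take three
right-handed neutrinos $N_R$ and three heavy vector-like charged singlets
$E_{L,R}$. The charged leptons then also obtain their masses by a
seesaw~\cite{Berezhiani}:
\begin{equation}\label{eq:L}
-\mathcal L=\overline LH\,Y_eE_R+\overline{E_R}M_EE_L+\overline{E_L}\,m\,e_R
+\overline L\tilde H\,Y_\nu N_R+\tfrac12\overline{N_R^c}M_RN_R+{\rm h.c.}
\end{equation}
The flavor group is $G=\Sigma\times D_p\times D_q$, with
$p={\rm lcm}(4,n_1)$ and $q={\rm lcm}(4,n_3)$. The factor $\Sigma$ acts
on $L$, the factor $D_p$ on $E_L$, $E_R$ and $e_R$, and the factor $D_q$
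on $N_R$. The residual symmetries are
\begin{equation}\label{eq:resA}
Y_e:\ [1,D_4]\,,\qquad M_E,\,m:\ K(\vartheta_1)\,,\qquad
Y_\nu:\ [B,D_4]\,,\qquad M_R:\ K(\vartheta_3)\,.
\end{equation}
\emph{For all values of the couplings, the mixing matrix is
$P_1(n_1,4,n_3)$ with $\cos\varphi=1/\sqrt8$, up to the ordering of the
mass eigenstates.}

Indeed, by Eq.~\eqref{eq:schur} the matrices $Y_e$ and $B^\dagger Y_\nu$
have the form $\diag(x,x,y)$, so they commute with every $R_{12}$. Write
all four charged fields as $\psi=R_{12}(-\vartheta_1)\psi'$, and put
$N_R=R_{12}(-\vartheta_3)N_R'$ and $\nu_L=BR_{12}(-\vartheta_3)\nu_L'$.
With Eq.~\eqref{eq:klein}, all five matrices in Eq.~\eqref{eq:L} become
diagonal. Each sector splits into three independent $2\times2$ seesaws
with one light state each, and the charged current contains
\begin{equation}\label{eq:VA}
V=R_{12}(\vartheta_1)\,B\,R_{12}(-\vartheta_3)
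=R_{12}(\vartheta_1)\,R_{23}\!\left(\frac\pi4,-\gamma\right)
R_{12}(-\vartheta_3)\,.
\end{equation}
Light--heavy mixing only multiplies the rows and columns by factors of
modulus $1-\mathcal O(v^2/M^2)$, where $v$ is the Higgs expectation value
and $M$ a heavy mass. The six light masses are independent parameters,
and their ordering labels the rows and columns.

No additional symmetry is needed to keep the sectors apart. The matrices
$Y_e$, $(M_E,m)$, $Y_\nu$ and $M_R$ are charged under four different sets
of factors of $G$. A flavon that generates one of them therefore cannot
enter another linearly. The flavon of $Y_e$ can generate
$\overline LHe_R$, but that term has the form $\diag(x,x,y)$ and leaves
the argument unchanged.

There are three discrete choices. Replacing $B$ by $B\,\diag(-1,1,1)$ in
Eq.~\eqref{eq:resA} reverses the sign of $\cos\varphi$. Exchanging the
muon and tau masses turns $P_1$ into $P_9$. Conjugating all
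representations reverses the sign of $\delta$. Since $1/\sqrt8=0.354$
lies near the center of the window \eqref{eq:window}, all four
square-root patterns are obtained with a viable phase. Their mixing
angles follow from Eqs.~\eqref{eq:angles} and \eqref{eq:s12}. For $P_1$
the Dirac phase and the Jarlskog invariant are given by
\begin{equation}
|V_{\tau1}|^2=\frac{s_3^2}{2}
=\left|s_{12}s_{23}-c_{12}c_{23}s_{13}e^{\ii\delta}\right|^2,\qquad
|J_{\rm CP}|=\frac{\sin2\vartheta_1\sin2\vartheta_3\,|\sin\varphi|}{8\sqrt2}\,,
\end{equation}
and for $P_9$ the sign of $\cos\delta$ is reversed. We quote the
solutions with $\sin\delta<0$.

{\it (1) Patterns $P_{1,9}(15,4,5)$ from
$\Sigma(168)\times D_{60}\times D_{20}$} -- For $P_1$ with
$\cos\varphi=1/\sqrt8$ we find
\begin{equation}\label{eq:best}
s_{12}^2=0.3029\,,\quad s_{23}^2=0.4890\,,\quad s_{13}^2=0.02161\,,\quad
\delta=255.5^\circ\,,\quad|J_{\rm CP}|=3.20\%\,.
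\end{equation}
The three angles are $0.2\sigma$, $0.4\sigma$ and $1.3\sigma$ from the
best fit. For $P_9$ the only changes are $s_{23}^2=0.5110$ and
$\delta=284.5^\circ$.

{\it (2) Patterns $P_{1,9}(15,4,6)$ from
$\Sigma(168)\times D_{60}\times D_{12}$} -- For $P_1$ with
$\cos\varphi=-1/\sqrt8$ we find
\begin{equation}
s_{12}^2=0.3060\,,\quad s_{23}^2=0.4890\,,\quad s_{13}^2=0.02161\,,\quad
\delta=298.5^\circ\,,\quad|J_{\rm CP}|=2.91\%\,.
\end{equation}
For $P_9$ we have $s_{23}^2=0.5110$ and $\delta=241.5^\circ$. All four
values of $\delta$ are within the $3\sigma$ ranges of Ref.~\cite{NuFIT}
for both mass orderings.

\subsection{Quantization of the CP phase}

One might suspect that the phase was adjusted through the choice of
$\Sigma$. To see that there is almost no such freedom, replace $\Sigma$
by an arbitrary finite subgroup of $U(3)$. Let $Y_e$ and $Y_\nu$ preserve
any subgroups $[W_e,D_4]$ and $[W_\nu,D_4]$. The derivation above gives
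$V=R_{12}(\vartheta_1)WR_{12}(-\vartheta_3)$ with $W=W_e^\dagger W_\nu$.

\emph{Suppose that $|V_{33}|^2=1/2$, that $V$ has no zero entry, and that
$|V_{13}|\ne|V_{23}|$ and $|V_{31}|\ne|V_{32}|$. Then the phase of $V$ in
the parameterization $P_1$ satisfies}
\begin{equation}\label{eq:quant}
\cos^2\varphi=\frac18\qquad\text{or}\qquad\cos^2\varphi=\frac58\,.
\end{equation}
The hypotheses hold for $P_1(15,4,5)$ and $P_1(15,4,6)$, and only the
first value is compatible with Eq.~\eqref{eq:window}.

The proof uses traces and roots of unity, in the spirit of
Refs.~\cite{HS,Grimus}. For unit vectors $u$ and $w$, the product
$r_ur_w$ has eigenvalues $1$ and $e^{\pm\ii\alpha}$, and its trace is
$4|u^\dagger w|^2-1$. Hence
\begin{equation}\label{eq:trace}
4|u^\dagger w|^2=2+2\cos\alpha\,,
\end{equation}
and in a finite group $e^{\ii\alpha}$ is a root of unity. Suppose that two
such angles obey $\cos\alpha+\cos\alpha'=-\kappa$ with $\kappa$ rational,
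and that $e^{\ii\alpha}$ has order $n$. Apply a Galois automorphism that
sends $e^{\ii\alpha}$ to $e^{2\pi\ii/n}$. It sends $\cos\alpha'$ to
another cosine, so $\cos(2\pi/n)\le1-\kappa$. Thus
\begin{equation}\label{eq:galois}
\kappa=1\ \Rightarrow\ n\in\{2,3,4\}\,,\qquad\qquad
\kappa=\tfrac12\ \Rightarrow\ n\in\{2,3,4,5,6\}\,.
\end{equation}

After conjugation by $W_e^\dagger$, the finite group contains $D_4$ and
$WD_4W^\dagger$. It therefore contains the half-turns about $t=We_3$ and
about the two orthonormal pairs $e_1,e_2$ and $(e_1\pm e_2)/\sqrt2$.
Since $|t_3|^2=1/2$, the squared overlaps of $t$ with either pair add up
to $1/2$. This is the case $\kappa=1$, so each of the four squared
overlaps is $0$, $1/4$ or $1/2$. If all four were $1/4$, then
$t_2=\pm\ii t_1$ and $|V_{13}|=|V_{23}|$, contrary to the hypothesis. So
$t$ is orthogonal to one of the four vectors. The same argument applies
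to $W^\dagger e_3$.

The rotation $R_{12}(\pi/4)$ normalizes $D_4$. We may thus multiply $W$
on either side by its powers, shifting $\vartheta_1$ and $\vartheta_3$
accordingly, and arrange $W_{13}=W_{31}=0$. Unitarity then gives
$W_{12}=W_{21}=0$. Phase matrices of the form $\diag(x,x,y)$ commute with
$D_4$ and $R_{12}$, and after removing them we have
$W=R_{23}(\pi/4,\varphi)$. Now take $u_\pm=(e_1\pm e_2)/\sqrt2$ and
$w=Wu_+$ in Eq.~\eqref{eq:trace}. Since
$2u_\pm^\dagger w=e^{-\ii\varphi}\pm1/\sqrt2$,
\begin{equation}
2\cos\alpha_\pm=-\tfrac12\pm\sqrt2\cos\varphi\,.
\end{equation}
This is the case $\kappa=1/2$, so $2\cos\alpha_+$ is one of $-2$, $-1$,
$0$, $1$ and $(-1\pm\sqrt5)/2$. Hence $\sqrt2\,|\cos\varphi|$ is $1/2$,
$\sqrt5/2$ or $3/2$, and the last is impossible. Finally, by
Table~\ref{tab:par} the moduli of $V$ determine $\cos^2\varphi$, so the
shifts of $\vartheta_1$ and $\vartheta_3$ do not affect it. This proves
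Eq.~\eqref{eq:quant}.

\subsection{All patterns with rational angles}

The phase $\gamma$ of Eq.~\eqref{eq:B} cancels if $B$ is used once in
each sector, and the middle angle can then be chosen freely. This leads
to a general result.

\emph{In any of the nine parameterizations, let $\vartheta_1$,
$\vartheta_2$, $\vartheta_3$ and $\varphi$ be rational multiples of
$\pi$. Then $V$ is fixed, up to the ordering of the mass eigenstates, by
residual symmetries of a finite group. The only fermions needed are those
of Eq.~\eqref{eq:L} and three neutral singlets $S_L$.}

By Sec.~\ref{sec:params} it suffices to treat $P_1$. Choose a multiple
$k$ of four such that the three angles and $\varphi$ are multiples of
$2\pi/k$, and put
$T=\diag(e^{-\ii\varphi},e^{\ii\vartheta_2},e^{-\ii\vartheta_2})$. The
group $\Delta(6k^2)$ consists of the matrices of determinant one that
have a single nonzero entry, a $k$th root of unity, in each row and
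column. It contains both $S_4$ and $TS_4T^\dagger$. We take
\begin{equation}
G=\Delta(6k^2)\times\Sigma\times D_k\times\Sigma\times D_k\,,
\end{equation}
where the five factors act on $L$, $E_R$, $(E_L,e_R)$, $N_R$ and $S_L$,
respectively. The Majorana term in Eq.~\eqref{eq:L} is replaced by that
of the double seesaw~\cite{MV},
\begin{equation}
\overline{N_R}M_NS_L+\tfrac12\overline{S_L^c}\,\mu\,S_L\,.
\end{equation}
The omitted terms $\overline LHe_R$, $\overline L\tilde HS_L^c$ and
$\overline{N_R^c}N_R$ contain no singlet of $G$. They are also charged
under other sets of factors than the terms we keep, so they do not arise
at linear order in the flavons. By Eq.~\eqref{eq:twoS4} we can impose
\begin{equation}
Y_e:\ [1,S_4]\,,\quad Y_\nu:\ [T,S_4]\,,\quad M_E,\,M_N:\ [B,D_4]\,,\quad
m:\ K(\vartheta_1)\,,\quad\mu:\ K(\vartheta_3)\,.
\end{equation}
Then $Y_e\propto1$ and $Y_\nu\propto T$, while $M_E$ and $M_N$ each have
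the form $B\,\diag(x,x,y)$. All six matrices become diagonal when the
fields are rotated by
\begin{align}
E_L,\,e_R&:\ R_{12}(-\vartheta_1)\,, &
E_R&:\ BR_{12}(-\vartheta_1)\,, &
e_L&:\ BR_{12}(-\vartheta_1)\,,\nonumber\\
S_L&:\ R_{12}(-\vartheta_3)\,, &
N_R&:\ BR_{12}(-\vartheta_3)\,, &
\nu_L&:\ TBR_{12}(-\vartheta_3)\,.
\end{align}
Each sector again splits into three independent seesaws, whose light
masses are set by the free eigenvalues of $m$ and $\mu$. The mixing
matrix is $V=R_{12}(\vartheta_1)B^\dagger TB\,R_{12}(-\vartheta_3)$, and
\begin{equation}
B^\dagger TB=\begin{pmatrix}e^{-\ii\varphi}&0&0\\
0&c_2&\ii s_2\\0&\ii s_2&c_2\end{pmatrix}
=Q^\dagger R_{23}(\vartheta_2,\varphi)\,Q\,,\qquad Q=\diag(1,1,\ii)\,.
\end{equation}
Since $Q$ commutes with $R_{12}$, it only rephases a row and a column of
$V$. Hence $V$ is the required pattern $P_1$.

This covers every pattern of Ref.~\cite{RZZ} at $\varphi=0$ and
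$\varphi=\pi/2$. It also covers all nine patterns of
Table~\ref{tab:list}, at any rational $\varphi/\pi$ in the allowed
interval. Moreover, the mixing matrices that finite groups fix in this
way are dense among all mixing matrices, in contrast to the 17 patterns
and one series of Ref.~\cite{FG}. There is no conflict with that
classification. The full symmetries of our light mass matrices are
accidental: they need not lie in $G$ or generate a finite group. Density
also shows that the mere existence of a finite symmetry cannot select a
pattern. The smaller construction of Sec.~\ref{sec:A} is more
restrictive, since $\Sigma(168)$ fixes both $\vartheta_2$ and
$|\cos\varphi|$.

\section{Radiative and other corrections}
\label{sec:RGE}

The results above hold at tree level, with exact residual symmetries.
The remarks in this section are estimates. Below the heavy mass scale
$\Lambda$, the angle most sensitive to running is $\theta_{12}$. To
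leading order in the logarithm and in $\theta_{13}$, the standard model
equations of Ref.~\cite{Antusch} give, for any Majorana phases,
\begin{equation}
|\Delta\theta_{12}|\lesssim\frac{3y_\tau^2}{64\pi^2}\,
\sin2\theta_{12}\,s_{23}^2\,\frac{(m_1+m_2)^2}{\Delta m_{21}^2}\,
\ln\frac{\Lambda}{\Lambda_{\rm EW}}\,.
\end{equation}
For $y_\tau\approx0.01$, $\Lambda/\Lambda_{\rm EW}=10^{12}$ and
$m_1\le0.05$~eV, this is at most about $0.05^\circ$. The experimental
error is $0.35^\circ$, so the direct comparison with data is adequate. In
the supersymmetric case the estimate is multiplied by
$\frac23(1+\tan^2\beta)$, and running can matter.

Other corrections depend on the model. Loops containing $Y_e$ or $Y_\nu$
are suppressed by $|Y|^2/16\pi^2$ times a logarithm. Operators with
several flavons, and couplings between the flavons of different sectors,
break the residual symmetries and must be small. We have assumed the
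breaking pattern, as in Ref.~\cite{FG}, and have not constructed a flavon
potential. The lepton masses and the Majorana phases are not predicted.

\section{Conclusions}
\label{sec:summary}

We have removed the bound $n\le12$ from the search for lepton mixing
patterns built from three rotations by $\pi/n$. Nine patterns agree with
the present $3\sigma$ ranges. Four of them, $P_{1,9}(15,4,5)$ and
$P_{1,9}(15,4,6)$, are expressible in square roots.

All four follow from residual symmetries of
$\Sigma(168)\times D_{60}\times D_{20}$ or
$\Sigma(168)\times D_{60}\times D_{12}$ in a seesaw. The orders of the
dihedral groups and the discrete choices of vacuum are selected to match
the data, but no continuous parameter enters the mixing. The phase is
quantized by finiteness of the group, and the value
$|\cos\varphi|=1/\sqrt8$ is the one that fits the solar angle. With three
more singlets, every pattern with rational angles and phase has such a
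derivation, which answers the question left open in Ref.~\cite{RZZ}.

The four patterns predict $\sin^2\theta_{13}=0.02161$ and
$|\sin^2\theta_{23}-1/2|=0.011$. They further predict either
$\sin^2\theta_{12}=0.3029$ with $|\cos\delta|=0.25$, or
$\sin^2\theta_{12}=0.3060$ with $|\cos\delta|=0.48$. These numbers can be
tested by JUNO, DUNE and Hyper-Kamiokande.

\end{document}
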